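# The rate of convergence in the stable central limit theorem: necessary and sufficient conditions and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the rate of convergence in the stable central limit theorem in total variation, convex and Kolmogorov distance. The results hold in every dimension, for every nondegenerate stable limit, on the whole domain of attraction. The error is bounded above and below in terms of a functional of a single summand, and its leading term is identified. We deduce stable analogues of the theorems of Ibragimov and Heyde; in particular, Zolotarev's ideal-metric condition is necessary as well as sufficient. We also find the sharp relation between Kolmogorov and total variation rates on the line, and obtain exact rates in relative entropy.

## 1. Introduction

Let $X_1,X_2,\dots$ be i.i.d. with law $F$ on $\mathbb R^d$, and let $S_n=X_1+\dots+X_n$. Let $Y$ have an $\alpha$-stable law $G$, $0<\alpha\le2$, not concentrated on a hyperplane. Let $\mathcal G$ be the set of laws of $bY+a$, with $b>0$ and $a\in\mathbb R^d$. Products and powers of measures are convolutions.

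Call $F$ *spread out* if some $F^k$ has a nonzero absolutely continuous part. This is necessary for convergence in total variation.

### 1.1 Previous results

For the Gaussian limit the rate problem is well understood. Ibragimov [I] and Heyde [He] found necessary and sufficient conditions for polynomial rates, and Hall [H2] identified the leading term of the error. See [BC] for total variation in $\mathbb R^d$.

For $\alpha<2$ the best results I know are the following.

* Convergence in total variation on the line, without a rate, is classical [IL].
* Sufficient conditions for rates use pseudomoments or ideal metrics [CW, Z]. Rachev and Yukich [RY] introduced smoothed metrics of the kind appearing in Theorem 3(iii). They deduced total variation rates when $F$ is already sufficiently close to $G$.
* Converse theorems, two-sided bounds and exact rates were studied on the line, for the uniform distance [E, C, H1, dHP]. To my knowledge they need extra hypotheses on the tails or leave a gap between the two sides. Börgers and Greengard [BG] showed that convergence is slow outside the domain of normal attraction.
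* Li, Xu and Yang [LXY] proved upper bounds in total variation in $\mathbb R^d$. They assume a power tail with a polynomial remainder, a local lower bound by Lebesgue measure, and a regular spectral measure. They proved a matching lower bound for the Pareto law.
* Bobkov, Chistyakov and Götze [BCG] proved that, for non-extremal stable limits on the line, the relative entropy tends to zero once it is finite. They give no rate.

### 1.2 Results

Throughout, $N$ is any one of the following norms on complex measures: the total variation norm $\|\sigma\|$, or
$$N_{\rm conv}(\sigma)=\sup_{A\text{ closed convex}}|\sigma(A)|,\qquad N_{\rm Kol}(\sigma)=\sup_{x\in\mathbb R^d}|\sigma((-\infty,x])|.$$
Fix a probability law $\kappa$ with compactly supported characteristic function. Its image under $x\mapsto hx$ is $\kappa_h$, and likewise for other kernels.

In Theorems 1 and 2 we assume that, for some arbitrary norming constants,
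$$\mu_n:=\mathrm{Law}\big((S_n-a_n)/b_n\big)\Rightarrow G.\tag{1}$$
Let $P_n\in\mathcal G$ be defined by $P_n^n=\mathrm{Law}(b_nY+a_n)$. For a fixed $K>0$ put
$$\Delta_n=N(\mu_n-G),\qquad \omega_n=n\,N\big((F-P_n)\kappa_{b_n}\big),\qquad \omega_n^*=\max_{m\le n}(m/n)^K\omega_m .$$
Thus $\omega_n$ compares one summand with one stable vector, after smoothing at scale $b_n$.

**Theorem 1 (two-sided bound).** *Let $F$ be spread out. For every $K>0$ there are $c,C>0$ such that, for all large $n$,*
$$c\,\omega_n\le\Delta_n\le C(\omega_n^*+n^{-K}).$$
*For arbitrary $F$ the lower bound still holds, and the upper bound holds for $N_{\rm conv}$ and $N_{\rm Kol}$ after adding $C/b_n$.*

Call a positive sequence $\rho_n\to0$ a *rate* if $\rho_m\le C(n/m)^{K}\rho_n$ for some $C,K$ and all $m\le n$. Every regularly varying null sequence is a rate. For spread-out $F$ and every rate, Theorem 1 gives
$$\Delta_n=O(\rho_n)\iff\omega_n=O(\rho_n).$$

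**Theorem 2 (leading term).** *Let $F$ be spread out, and put $L_n=n(F-P_n)P_n^{n-1}$. For every $K>0$:*

*(a) $N(F^n-P_n^n-L_n)=o(\omega_n^*)+O(n^{-K})$. Hence $\Delta_n\sim N(L_n)$ whenever $\Delta_n$ is of the exact order of a rate.*

*(b) If $\|\mu_n-G\|=O(n^{-\delta})$ for some $\delta>0$, then $\Delta_n=(1+o(1))N(L_n)+O(n^{-K})$.*

The next two theorems do not assume (1), and they allow the best possible norming. Put
$$\Delta_n^\circ=\inf_{H\in\mathcal G}N(F^n-H),\qquad \beta>0,\qquad r=\alpha(1+\beta).$$
Let $\Gamma$ be either the standard Gaussian law, or the law of a sum of $k>r$ independent uniform vectors on $[0,1]^d$.

**Theorem 3 (Ibragimov's theorem for stable laws).** *Suppose that $F$ is spread out, or that $N\in\{N_{\rm conv},N_{\rm Kol}\}$ and $\beta\le1/\alpha$. For $r\ne1$ the following are equivalent.*

*(i) $\Delta_n^\circ=O(n^{-\beta})$.*

*(ii) $N(F^n-P^n)=O(n^{-\beta})$ for some $P\in\mathcal G$.*

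*(iii) $N((F-P)\Gamma_h)=O(h^{-r})$ as $h\to\infty$, for some $P\in\mathcal G$.*

*Conditions (ii) and (iii) are equivalent for each fixed $P$, and this also holds for $r=1$.*

On the line the criterion is explicit. Let $H_0$ be the difference of the distribution functions of $F$ and $P$. Let $H_j$ be a $j$-fold primitive of $H_0$, and let $\nabla_h$ be the difference operator with step $h$. For any integer $k>r$, condition (iii) reads
$$\|\nabla_h^kH_k\|_{L^\infty}=O(h^{k-r})\ \ \text{(Kolmogorov)},\qquad \|\nabla_h^kH_{k-1}\|_{L^1}=O(h^{k-r})\ \ \text{(total variation)}.$$

For $r\notin\mathbb N$ and $k=\lfloor r\rfloor$, Zolotarev's metric $\zeta_r(F,P)$ is the supremum of $|\int f\,d(F-P)|$ over bounded $f\in C^k$ with $|D^kf(x)-D^kf(y)|\le|x-y|^{r-k}$.

**Theorem 4 (Heyde's theorem for stable laws).** *Let $F$ be any law, let $N=\|\cdot\|$, and let $r\notin\mathbb N$. Then*
$$\sum_n n^{\beta-1}\Delta_n^\circ<\infty\iff F\text{ is spread out and }\zeta_r(F,P)<\infty\text{ for some }P\in\mathcal G.$$

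For $r<1$, by Kantorovich duality, the last condition says that $X_1$ can be coupled with a vector $Y'$ of law $P$ so that $\mathbb E|X_1-Y'|^r<\infty$.

**Theorem 5 (total variation versus Kolmogorov).** *Let $d=1$, $\alpha<2$ and $\tau=\alpha\beta/(1+\alpha)$. If $F$ is spread out, $P\in\mathcal G$ and $N_{\rm Kol}(F^n-P^n)=O(n^{-\beta})$, then $\|F^n-P^n\|=O(n^{-\tau})$.*

*This is sharp. For symmetric $G$ and every $\beta>0$, some absolutely continuous $F$ has $N_{\rm Kol}(F^n-G^n)=O(n^{-\beta})$ and $\|F^n-G^n\|\asymp n^{-\tau}$.*

Finally, let $D$ denote relative entropy. Put $\Psi(u)=|u|\log(1+|u|)$. Put $\Phi(u)=(1+u)\log(1+u)-u$ for $u>-1$, and $\Phi(u)=1$ for $u\le-1$.

**Theorem 6 (relative entropy).** *Suppose that (1) holds with $P_n=P$ for all $n$, and that $D(F\|P)<\infty$. Put $D_n=D(\mu_n\|G)$, $\lambda_n=dL_n/dP^n$ and $\mathcal E_n=\int\Psi(\lambda_n)\,dP^n$.*

*(a) $D_n\to0$ if and only if $\mathcal E_n\to0$. For every rate, $D_n=O(\rho_n)$ if and only if $\mathcal E_n=O(\rho_n)$, and then $D_n=\int\Phi(\lambda_n)\,dP^n+o(\rho_n)$.*

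*(b) The criterion is not automatic. For $d=2$ and every $\alpha<1$, there are $F$ and $G$ satisfying these hypotheses with $\limsup D_n=\infty$.*

So the theorem of [BCG] does not extend to all stable laws in the plane. Section 7 computes exact constants for the Pareto law of [LXY].

The tools are classical: Wiener's local inversion argument, Littlewood–Paley decomposition, Bergström's expansion [Be] and an Esseen-type smoothing inequality. Constants may depend on $F$, $G$, $\kappa$, $K$ and the norming sequence. No uniformity in $F$ is claimed.

## 2. Local Fourier norms

We use the following standard facts [S, IL]. The law $G$ has a smooth density $g$, and $G(|x|>h)=O(h^{-\alpha})$. Its characteristic function is $\hat G=e^{-\psi}$, where $\operatorname{Re}\psi>0$ off the origin and
$$\psi(\lambda t)=\lambda^\alpha\psi(t)+i\langle u_\lambda,t\rangle\qquad(\lambda>0).\tag{2}$$
Here $u_\lambda$ is a fixed vector times $\lambda^\alpha-\lambda$ if $\alpha\ne1$, or times $\lambda\log\lambda$ if $\alpha=1$. If $\alpha\neq1$, a translation of $G$ makes $u_\lambda=0$. The laws in $\mathcal G$ are those with transform $\exp(-s\psi+i\langle v,\cdot\rangle)$, $s>0$. Under (1), $b_n$ is regularly varying with index $1/\alpha$.

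Identify a measure with its Fourier transform. Each norm $N$ is invariant under translations and positive dilations. It satisfies $N_{\rm Kol}\le N\le\|\cdot\|$ and $N(\sigma\sigma')\le N(\sigma)\|\sigma'\|$.

For closed $E\subset\mathbb R^d$, let $B_E$ be the set of restrictions to $E$ of transforms of complex measures. Put
$$\|f\|_E=\inf\{\|\sigma\|:\hat\sigma=f\text{ on }E\},\qquad N_E(f)=\inf\{N(\sigma):\hat\sigma=f\text{ on }E\}.$$
When $E=\{|t|\le R\}$ we write $B_R$, $\|\cdot\|_R$ and $N_R$. As a quotient of the measure algebra, $B_E$ is a unital Banach algebra, and $\sup_E|f|\le\|f\|_E$. Multiplication by a character preserves all these norms. Moreover
$$N_E(ff')\le N_E(f)\|f'\|_E,\qquad N_R(f(\lambda\,\cdot))=N_{\lambda R}(f),$$
and $N(ff')\le N_E(f)\|f'\|$ if $f'$ is a transform vanishing off $E$.

Fix an even smooth function $0\le\chi\le1$, equal to $1$ on $\{|t|\le1\}$ and to $0$ on $\{|t|\ge2\}$. For $j\in\mathbb Z$ put $\chi_j=\chi(2^{-j}\cdot)$ and $\varphi_j=\chi_j-\chi_{j-1}$. Then $\varphi_j$ is supported in $E_{2^j}$, where $E_\lambda=\{\lambda/2\le|t|\le2\lambda\}$. The norms $\|\chi_j\|$ and $\|\varphi_j\|$ do not depend on $j$.

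If probability laws $\nu_n$ converge weakly to $\nu$, then $u*\nu_n\to u*\nu$ in $L^1$ for every $u\in L^1$. For continuous compactly supported $u\ge0$ this is Scheffé's lemma, and the general case follows by linearity and density. Hence
$$\nu_n\Rightarrow\nu\quad\text{implies}\quad\|\hat\nu_n-\hat\nu\|_R\to0\ \text{ for every }R.\tag{3}$$
In particular, $\|\hat\nu-1\|_R\to0$ as $R\to0$ for every probability law $\nu$.

Fix $R_0\le1$ with $\|\hat F-1\|_{R_0}\le\frac12$ and $\|\hat\kappa-1\|_{R_0}\le\frac12$. The logarithmic series defines $w_F=\log\hat F\in B_{R_0}$, with $\|w_F\|_{R_0}\le1$. In the same way $\psi\in B_R$ for small $R$, and then for all $R$ by (2).

Let $V$ be the real span of $\psi,it_1,\dots,it_d$. It is finite-dimensional and invariant under dilations. Each $N_R$ is a norm on $V$. Indeed, $N_R(w)=0$ gives $N(w\,\chi(2\cdot/R))=0$, so $w$ vanishes near $0$, and then its coefficients vanish. Equivalence of norms on $V$, together with (2), gives for each $r'>\max(\alpha,1)$
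$$N_{\lambda R}(w)\le C\lambda^{r'}N_R(w)\qquad(w\in V,\ \lambda\ge1,\ R>0).\tag{4}$$

Now assume (1). Put
$$f_n(t)=\hat F(t/b_n)e^{-i\langle a_n,t\rangle/(nb_n)},\qquad p_n=e^{-\psi/n},\qquad w_n=\log\hat P_n\in V.$$
Then $f_n^n=\hat\mu_n$, $p_n^n=\hat G$ and $\omega_n=nN((f_n-p_n)\hat\kappa)$. For $|t|\le R_0b_n$ define
$$\eta_n(t)=n(w_F-w_n)(t/b_n),\qquad\text{so that}\qquad f_n=p_ne^{\eta_n/n}.$$

**Lemma 1.** *For fixed $R$ we have $\|\eta_n\|_R\to0$, and for large $n$,*
$$N_R(\hat\mu_n-\hat G)\asymp N_R(\eta_n)\asymp nN_R(f_n-p_n).$$
*Also, $nN_R(f_n-p_n)\le eN_R(\eta_n)$ for all $R\le R_0b_n$.*

*Proof.* By (3), $e^{\eta_n}=\hat\mu_ne^\psi\to1$ in $B_R$. Its logarithmic series tends to $0$ in $B_R$. That series is a continuous logarithm vanishing at the origin, so it equals $\eta_n$.

With $\Theta(z)=(e^z-1)/z$ we have
$$\hat\mu_n-\hat G=\eta_n\,e^{-\psi}\Theta(\eta_n),\qquad n(f_n-p_n)=\eta_n\,p_n\Theta(\eta_n/n).\tag{5}$$
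The factors multiplying $\eta_n$ converge in $B_R$ to the invertible elements $e^{-\psi}$ and $1$. This proves the equivalences.

Finally, $p_n\Theta(\eta_n/n)=\int_0^1p_ne^{s\eta_n/n}ds$. Up to a character, the integrand is $e^{-(1-s)\psi/n}e^{sw_F(\cdot/b_n)}$, whose norm is at most $e$. ∎

Since $\hat\kappa$ is invertible in $B_{R_0}$, Lemma 1 gives an $m_0$ such that
$$N_{R_0}(\eta_m)\le C\omega_m\qquad(m\ge m_0).\tag{6}$$

We now match frequencies with sample sizes. Take $m_0$ so large that $b_{m+1}\le2b_m$ for $m\ge m_0$. For $n\ge m_0$ and $1\le\lambda\le b_n/b_{m_0}$, let $m$ be the largest integer in $[m_0,n]$ with $b_m\le b_n/\lambda$. Maximality and Potter's bounds for regularly varying sequences give
$$\lambda\le b_n/b_m\le2\lambda,\qquad c\lambda^{\alpha/2}\le n/m\le C\lambda^{2\alpha}.\tag{7}$$
Below, $\epsilon>0$ is a sufficiently small constant and $n$ is large.

The next lemma is what allows arbitrary norming constants. Changing the norming changes $\eta_n$ only by an element of $V$.

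**Lemma 2.** *There is a constant $A$ such that $N_R(\eta_n)\le CR^A\omega_n^*$ for $1\le R\le\epsilon b_n$.*

*Proof.* Choose $m$ by (7) with $\lambda=R/R_0$, and put
$$\tilde\eta(t)=\tfrac nm\,\eta_m(tb_m/b_n)=n(w_F-w_m)(t/b_n).$$
By (6),
$$N_R(\tilde\eta)\le\tfrac nmN_{R_0}(\eta_m)\le C(n/m)^{K+1}\omega_n^*.$$
The difference $w=\eta_n-\tilde\eta$ lies in $V$. So (4) gives
$$N_R(w)\le C\lambda^3N_{R_0}(w)\le C\lambda^3\big(N_{R_0}(\eta_n)+N_R(\tilde\eta)\big).$$
Now use (6) and (7). ∎

**Lemma 3.** *(a) For a spread-out law $\nu$ and $\delta>0$, $\ \|\hat\nu^k\|_{\{|t|\ge\delta\}}\le Ce^{-ck}$.*

*(b) For $k\ge n/4$ and $\lambda\ge1$, $\ \|p_n^k\|_{\{|t|\ge\lambda/2\}}\le Ce^{-c\lambda^\alpha}$.*

*(c) For $k\ge n/4$ and $1\le\lambda\le\epsilon b_n$, $\ \|f_n^k\|_{E_\lambda}\le Ce^{-c\lambda^{\alpha/2}}$. Here $F$ need not be spread out.*

*Proof.* (a) Some power of $\nu$ dominates a nonzero bounded density. The convolution square of that density is continuous. So some $\nu^j$ dominates a positive multiple of the uniform law $U$ on a cube. Hence $\nu^{jk}$ is a mixture of laws containing a factor $U^i$, where $i$ is binomial with mean proportional to $k$.

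The law $U^i$ is a product of unimodal densities whose maxima tend to $0$ as $i\to\infty$. Therefore $\|\nu^k-\nu^k(\cdot-y)\|\to0$ for every $y$. If $\hat u=\chi(2\cdot/\delta)$, then $\int u=1$ and
$$\|\hat\nu^k\|_{\{|t|\ge\delta\}}\le\|\hat\nu^k(1-\hat u)\|\le\int|u(y)|\,\|\nu^k-\nu^k(\cdot-y)\|\,dy\to0.$$
Submultiplicativity makes the decay exponential.

(b) Part (a) for $G$ gives $\|e^{-s\psi}\|_{\{|t|\ge1/2\}}\le Ce^{-cs}$ for $s>0$. Rescale using (2).

(c) Let $E=\{1/4\le|t|\le2\}$. By (a), $\|\hat G^l\|_E<1/2$ for some $l$. By (3), after enlarging $m_0$, we have $\|\hat\mu_m^l\|_E\le1/2$ for $m\ge m_0$.

Choose $m$ by (7). Up to a character, $f_n^{lm}(t)$ equals $\hat\mu_m^l(tb_m/b_n)$, and $(b_m/b_n)E_\lambda\subset E$. Thus $\|f_n^k\|_{E_\lambda}\le2^{-\lfloor k/(lm)\rfloor}$. Apply (7). ∎

## 3. Proofs of Theorems 1 and 2

**Lower bound.** If $\hat\kappa$ is supported in $\{|t|\le R\}$, Lemma 1 gives
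$$\omega_n\le nN_R(f_n-p_n)\le C\Delta_n.$$
Write $\Omega_n$ and $\Omega_n^*$ for the total variation versions of $\omega_n$ and $\omega_n^*$. Lemma 1 also gives $\Omega_n\le e\|\eta_n\|_R\to0$. Hence $\Omega_n^*\to0$.

**Frequencies below a multiple of $b_n$.** Write $f=f_n$ and $p=p_n$. We have the identities
$$Z_1:=f^n-p^n=(f-p)\sum_{j=0}^{n-1}f^jp^{n-1-j},$$
$$Z_2:=f^n-p^n-n(f-p)p^{n-1}=(f-p)^2\sum_{j=0}^{n-2}(n-1-j)f^jp^{n-2-j}.\tag{8}$$
By affine invariance, $N(Z_1)=\Delta_n$ and $N(Z_2)=N(F^n-P_n^n-L_n)$.

For $q=1,2$ we can write $Z_q=(n(f-p))^qM_q$. Here $M_q$ is a combination of terms $f^jp^k$ with $\max(j,k)\ge n/4$, whose weights are nonnegative and have sum at most $1$.

Let $J$ be the largest integer with $2^{J+1}\le\epsilon b_n$. Lemmas 1–3 give, for $1\le j\le J$,
$$N(\varphi_jZ_q)\le C\,2^{qAj}\exp(-c2^{j\alpha/2})\,\omega_n^*(\Omega_n^*)^{q-1}.\tag{9}$$
Since $\|M_q\|\le1$, also $N(\chi_0Z_q)\le C\omega_n^*(\Omega_n^*)^{q-1}$. Summing,
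$$N(\chi_JZ_q)\le C\omega_n^*(\Omega_n^*)^{q-1}.\tag{10}$$

**High frequencies for spread-out $F$.** The function $1-\chi_J$ vanishes on $\{|t|\le\epsilon b_n/4\}$. By Lemma 3(a) and (b),
$$\|(1-\chi_J)Z_q\|\le C\big(e^{-cn}+ne^{-cb_n^\alpha}\big)=O(n^{-K}).\tag{11}$$
This proves Theorem 1 for spread-out $F$, and the estimate in Theorem 2(a). For the last assertion of Theorem 2(a), take $K$ larger than the exponent of the rate and use $\omega_n\le C\Delta_n$.

**Theorem 2(b).** We may assume $K\ge\delta$. The lower bound then gives $\Omega_n^*=O(n^{-\delta})$. Choose $j_0$ with $2^{j_0}\asymp(\log n)^{4/\alpha}$, and let $R=2^{j_0+1}$. By Lemma 2, $\|\eta_n\|_R\to0$. By (5), on $\{|t|\le R\}$,
$$Z_2=n(f-p)p^{n-1}\Big(\frac{\Theta(\eta_n)}{\Theta(\eta_n/n)}-1\Big).$$
Hence $N(\chi_{j_0}Z_2)=o(N(L_n))$. Lemma 3 and (11) give
$$\|(1-\chi_{j_0})Z_2\|\le Cn\sum_{j>j_0}\exp(-c2^{j\alpha/2})+O(n^{-K})=O(n^{-K}).$$

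**Arbitrary $F$.** Let $N$ be $N_{\rm conv}$ or $N_{\rm Kol}$. Since $\|t_i\varphi_j\|\le C2^j$, Lemma 3(b) shows that $\partial_ig\in L^1$. So $\sup_{x_i}g$ is integrable in the remaining variables.

Let $Q=[-h,h]^d$. For a closed convex set $A$, put $A^+=A+Q$ and $A^-=\{x:x+Q\subset A\}$. These are closed and convex, and they are orthants if $A$ is. Enlarging or eroding a convex set by the segment $[-h,h]e_i$ changes each section parallel to $e_i$ by length at most $2h$. Doing this for $i=1,\dots,d$ in turn gives $G(A^+\setminus A^-)\le Ch$.

Put $\sigma=\mu_n-G$. The same bound with $2h$ shows that, for $y\in Q$,
$$\sigma(A^+-y)\ge\sigma(A)-Ch,\qquad \sigma(A^--y)\le\sigma(A)+Ch.$$
Integrate over $y$ against a probability law $\nu$ with $\nu(Q)\ge3/4$, bounding the integrand by $N(\sigma)$ off $Q$. Taking the supremum over $A$ gives
$$N(\sigma\nu)\ge\tfrac12N(\sigma)-Ch.$$
Take $\nu=\kappa_{C'/b_n}$, with $C'$ so large that $\hat\nu\chi_J=\hat\nu$. Then $h=O(1/b_n)$ is admissible, and $N(\sigma\nu)\le N(\chi_JZ_1)$. Now (10) completes the proof. ∎

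## 4. Proofs of Theorems 3 and 4

For $P\in\mathcal G$ put $\sigma=F-P$ and $\gamma(h)=N_{1/h}(\hat\sigma)$. The function $\gamma$ is nonincreasing and at most $2$. For $q\in\{1,\infty\}$ consider the condition
$$\big(2^{jr}\gamma(2^j)\big)_{j\ge0}\in\ell^q.\tag{B$_q$}$$
By monotonicity, $2^j$ may be replaced here by any sequence comparable to an increasing geometric sequence.

**Lemma 4.** *(a) If $(\mathrm B_\infty)$ holds, then $N(\sigma u_h)=O(h^{-r})$ for every $u\in L^1$ whose derivatives of some order $k>r$ are finite measures. Conversely, this bound for one probability density $u$ implies $(\mathrm B_\infty)$.*

*(b) If $(\mathrm B_\infty)$ holds, then $F(|x|>h)=O(h^{-\alpha})$, and (1) holds with $P_n=P$.*

*Proof.* (a) Write $\varphi_0=\sum_it_i^k\theta_i$ with $\theta_i\in C_c^\infty$. This gives $\|\hat u\varphi_j\|\le C2^{-jk}$. Since $\gamma(h)\le Ch^{-r}$ for all $h>0$,
$$N(\sigma u_h)\le C\sum_{j\ge0}2^{-jk}\gamma(2^{-j-1}h)\le Ch^{-r}.$$
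For the converse, $\hat u$ is invertible in $B_R$ for some small $R$, so $\gamma(h/R)\le CN(\sigma u_h)$.

(b) Let $v\in C_c^\infty$ and $u(y)=\partial_1\cdots\partial_d[v(-y)]$. By (a),
$$\int v(x/h)\,d\sigma=(\sigma u_h)((-\infty,0]^d)=O(h^{-r}).\tag{12}$$
Taking $v=\chi$ and using the tail bound for $P$ gives the tail bound for $F$.

Write $P^n=\mathrm{Law}(b_nY+a_n)$, so that $b_n$ is a constant multiple of $n^{1/\alpha}$. Apply (12) with $v(x)=\chi(x/T)e^{i\langle t,x\rangle}$ and $h=b_n$. Since $r>\alpha$, the tail bounds give $\limsup_n n|\hat\sigma(t/b_n)|\le CT^{-\alpha}$. Letting $T\to\infty$,
$$|\hat\mu_n(t)-\hat G(t)|\le n|\hat\sigma(t/b_n)|\to0.\qquad∎$$

By Lemma 4(a), condition (iii) of Theorem 3 is $(\mathrm B_\infty)$. Call a sequence $(x_n)$ *$q$-small* if
$$\Big(2^{k\beta}\max_{2^k\le n<2^{k+1}}x_n\Big)_k\in\ell^q.$$
Steps 1 and 2 below prove Theorem 3 when $q=\infty$, since (ii) trivially implies (i). When $q=1$ we assume that $F$ is spread out.

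**Step 1: $(\mathrm B_q)$ holds if and only if $N(F^n-P^n)$ is $q$-small.**

In either case (1) holds with $P_n=P$ and $b_n=cn^{1/\alpha}$. Lemma 1 gives $n\gamma(b_n)\le C\Delta_n$. Taking $n=2^k$ proves the "if" part.

Conversely, $\omega_n\le n\gamma(b_n/R)$ for a fixed $R$, so $(\mathrm B_q)$ makes $\omega_n$ $q$-small. For $K>\beta$, so is $\omega_n^*$, because convolution with $(2^{-(K-\beta)k})_{k\ge0}$ preserves $\ell^q$. Apply Theorem 1. If $F$ is not spread out, the extra term $C/b_n$ is $O(n^{-\beta})$ because $\beta\le1/\alpha$.

**Step 2: if $r\ne1$ and $\Delta_n^\circ$ is $q$-small, then $(\mathrm B_q)$ holds for some $P$.**

If $r<1$, then $\alpha<1$, and we translate $G$ so that $\psi$ is homogeneous. This does not change $\mathcal G$.

Choose $P_n\in\mathcal G$ with $N(F^n-P_n^n)\le\Delta_n^\circ+2^{-n}$. Then (1) holds. Put
$$h_k=b_{2^k},\qquad W_k=w_{2^k}=-s_k\psi+i\langle v_k,\cdot\rangle .$$
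Then $2^ks_k=h_k^\alpha$ and $h_{k+1}/h_k\to2^{1/\alpha}$. By Lemma 1, there is $(y_k)\in\ell^q$ such that, for $k\ge k_0$,
$$N_{1/h_k}(w_F-W_k)+N_{1/h_k}(W_{k+1}-W_k)\le2^{-k(1+\beta)}y_k.\tag{13}$$

The coefficient of $\psi$ in $(W_{k+1}-W_k)(\cdot/h_k)$ is $(s_k-s_{k+1})h_k^{-\alpha}$. Equivalence of norms on $V$ therefore gives $|s_{k+1}/s_k-1|\le C2^{-k\beta}$. So $s_k\to s>0$ and $h_k\asymp2^{k/\alpha}$. The right side of (13) is thus at most $Ch_k^{-r}y_k$.

We claim that some $W=-s\psi+i\langle v,\cdot\rangle$ satisfies
$$\big(h_k^rN_{1/h_k}(W-W_k)\big)_k\in\ell^q.\tag{14}$$
If $r>1$, choose $r'\in(\max(\alpha,1),r)$. By (4) and (13),
$$h_k^r\sum_{j\ge k}N_{1/h_k}(W_{j+1}-W_j)\le C\sum_{j\ge k}(h_k/h_j)^{r-r'}y_j.$$
Hence $W=\lim W_k$ exists and satisfies (14).

If $r<1$, then (13) gives $|s_{j+1}-s_j|\le Ch_j^{\alpha-r}y_j$ and $|v_{j+1}-v_j|\le Ch_j^{1-r}y_j$. With $W=-s\psi$,
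$$h_k^rN_{1/h_k}(W-W_k)\le C\sum_{j\ge k}(h_k/h_j)^{r-\alpha}y_j+C\sum_{k_0\le j<k}(h_j/h_k)^{1-r}y_j+Ch_k^{r-1}.$$
This again proves (14).

Define $P$ by $\hat P=e^W$. Near the origin,
$$\hat F-\hat P=(w_F-W)\int_0^1e^{\theta w_F+(1-\theta)W}d\theta .$$
So $\gamma(h_k)\le eN_{1/h_k}(w_F-W)$ for large $k$. Now (13) and (14) give $(\mathrm B_q)$. This proves Theorem 3. ∎

**Proof of Theorem 4.** If $F$ is not spread out, then $\Delta_n^\circ=2$ for all $n$ and the series diverges. So assume that $F$ is spread out.

Since $\mathcal G$ is closed under convolution, $\Delta_n^\circ\le\Delta_m^\circ+\Delta_{n-m}^\circ$. Averaging over $n/3\le m\le2n/3$ shows that the series converges if and only if $\Delta_n^\circ$ is $1$-small. By Steps 1 and 2, it remains to show that $(\mathrm B_1)$ is equivalent to $\zeta_r(F,P)<\infty$. This is the usual duality between Besov and Hölder spaces, and we include the argument.

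Let $\hat\Lambda=\varphi_0$ and $z_j=\|\sigma\Lambda_{2^j}\|=\|\hat\sigma\varphi_{-j}\|$. By (3), $\|\hat\sigma\chi_{-j}\|\to0$ as $j\to\infty$. Hence
$$z_j\le C\gamma(2^{j-1}),\qquad \gamma(2^j)\le\sum_{i\ge j}z_i.$$
So $(\mathrm B_1)$ is equivalent to $\sum_{j\ge0}2^{jr}z_j<\infty$.

Let $f$ be admissible for $\zeta_r$. Let $\tilde\Lambda$ have transform $\chi_1-\chi_{-2}$, which equals $1$ on the support of $\varphi_0$. All moments of $\tilde\Lambda$ vanish, so Taylor's formula gives $\|f*\tilde\Lambda_h\|_\infty\le Ch^r$. Likewise $\|f-f*\check\chi\|_\infty\le C$, where $\check\chi$ has transform $\chi$. The decomposition $\hat\sigma=\hat\sigma(1-\chi)+\sum_{j\ge0}\hat\sigma\varphi_{-j}$ converges in norm, and $f$ is bounded. Therefore
$$\Big|\int f\,d\sigma\Big|\le C+C\sum_{j\ge0}2^{jr}z_j.$$

Conversely, let $u_j$ be the sign of the density of $\sigma\Lambda_{2^j}$. Put $f=\sum_{j=0}^J2^{jr}u_j*\Lambda_{2^j}$. This function is bounded, and $\int f\,d\sigma=\sum_{j=0}^J2^{jr}z_j$. With $k=\lfloor r\rfloor$ we have $0<r-k<1$, so
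$$|D^kf(x)-D^kf(y)|\le C\sum_{j\ge0}2^{j(r-k)}\min(1,2^{-j}|x-y|)\le C|x-y|^{r-k}.$$
Hence $\sum_j2^{jr}z_j\le C\zeta_r(F,P)$. ∎

## 5. Proof of Theorem 5

Let $\sigma=F-P$, and let $\Gamma$ be the standard Gaussian density. By Step 1, $(\mathrm B_\infty)$ holds for $N_{\rm Kol}$. The density of $\sigma\Gamma_h$ is $h^{-1}$ times the distribution function of $\sigma(\Gamma')_h$. By Lemma 4(a) it is $O(h^{-1-r})$, uniformly on the line.

Split the line at $|x|=T=h^{1+\tau}$, and use the tail bound of Lemma 4(b). This gives
$$\|\sigma\Gamma_h\|\le CTh^{-1-r}+CT^{-\alpha}=O(h^{-\alpha(1+\tau)}).$$
Theorem 3 now gives $\|F^n-P^n\|=O(n^{-\tau})$.

For sharpness, let $\hat u=\chi(16\,\cdot)$ and $T_j=2^{j(1+\tau)}$. Put
$$\sigma_j(dx)=T_j^{-1-\alpha}u(x/T_j)\cos(2^{-j}x)\,dx,\qquad j\ge0.$$
The transform $\hat\sigma_j$ is supported in $\{7/8\le2^j|t|\le9/8\}$, and $\hat\sigma_j(2^{-j})=T_j^{-\alpha}/2$. In particular $\sigma_j$ has mass zero. The absolute values of the densities sum to at most $C(1+|x|)^{-1-\alpha}\le C'g(x)$. So $F=G+\delta\sum_j\sigma_j$ is a probability law for small $\delta>0$.

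One integration by parts gives
$$N_{\rm Kol}(\sigma_j)\le C2^jT_j^{-1-\alpha}=C2^{-jr}.$$
Only the terms with $i\ge j$ contribute to $\sum_i\hat\sigma_i$ on $\{|t|\le2^{-j}\}$. Thus $(\mathrm B_\infty)$ holds for $N_{\rm Kol}$, and $N_{\rm Kol}(F^n-G^n)=O(n^{-\beta})$. On the other hand, Lemma 1 gives
$$\|F^n-G^n\|\ge cn\sup_{|t|\le n^{-1/\alpha}}|\hat F(t)-\hat G(t)|\ge cn^{-\tau}.\qquad∎$$

## 6. Proof of Theorem 6

**(a)** For a signed measure $\sigma\ll P^k$, put $I_k(\sigma)=\int\Psi(d\sigma/dP^k)\,dP^k$. The function $\Psi$ is convex, and $\Psi(\theta u)\le\theta^2\Psi(u)$ for $\theta\ge1$. So for $c_i\ge0$,
$$I_k\Big(\sum c_i\sigma_i\Big)\le\max\Big(1,\sum c_i\Big)\sum c_iI_k(\sigma_i).\tag{15}$$
Also $\Psi(uv)\le\Psi(u)|v|+|u|\Psi(v)$. The density of a convolution is the conditional expectation, given the sum, of the product of the two densities. Jensen's inequality therefore gives
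$$I_{k+l}(\sigma\sigma')\le I_k(\sigma)\|\sigma'\|+\|\sigma\|I_l(\sigma'),\qquad I_{k+l}(\sigma P^l)\le I_k(\sigma).\tag{16}$$

Put $\Sigma_n=F^n-P^n$ and $\mathcal D_n=I_n(\Sigma_n)$. Since $\Phi\asymp\Psi$ on $[-1,\infty)$, we have $\mathcal D_n\asymp D_n\le nD(F\|P)<\infty$. Also $\mathcal E_n=I_n(L_n)\le n^2\mathcal D_1<\infty$.

The law $F$ is absolutely continuous. So (10), (11) and $\Omega_n^*\to0$ give $\|\Sigma_n\|\to0$ and $\|L_n\|\to0$. Jensen's inequality gives $\Psi(\|L_n\|)\le\mathcal E_n$, and hence $\|L_n\|^2\le C\mathcal E_n$.

Let $m=\lfloor n/2\rfloor$, $m'=n-m$ and $l=\lfloor n/4\rfloor$. Then
$$\Sigma_n-L_n=\Sigma_m\Sigma_{m'}+(\Sigma_m-L_m)P^{m'}+(\Sigma_{m'}-L_{m'})P^m.$$
By the identity (8), the last two terms together equal
$$\sum_{0\le j\le n/2}c_j\,L_l^2\,(P^j+\Sigma_j)\,P^{n-2l-j},\qquad\text{with }0\le c_j\le C/n.$$
Apply (15) and (16) to obtain
$$I_n(\Sigma_n-L_n)\le o(1)(\mathcal D_m+\mathcal D_{m'}+\mathcal E_l)+C\|L_l\|^2\,\frac1n\sum_{j<n}\mathcal D_j.\tag{17}$$

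If $\mathcal E_n\to0$, then (15) and (17) give $\mathcal D_n\le o(1)(1+\max_{j<n}\mathcal D_j)$. So $\mathcal D_n$ is bounded, and therefore tends to $0$.

Now suppose that $\mathcal D_n\to0$. The last term of (17) is then $o(\mathcal E_l)$. Putting $z_n=\mathcal D_n+\mathcal E_n$, we get
$$I_n(\Sigma_n-L_n)=o(z_m+z_{m'}+z_l),\qquad z_n\le C\min(\mathcal D_n,\mathcal E_n)+o(z_m+z_{m'}+z_l).$$
The second relation shows that $z_n$ is bounded, and therefore tends to $0$. This proves the first equivalence.

If either $\mathcal D_n$ or $\mathcal E_n$ is $O(\rho_n)$, the same relation gives
$$z_n/\rho_n\le C+o(1)\max_{j<n}z_j/\rho_j.$$
Hence $z_n=O(\rho_n)$, and so $I_n(\Sigma_n-L_n)=o(\rho_n)$.

Finally, for each $\delta>0$,
$$|\Phi(u+v)-\Phi(u)|\le\delta\Psi(u)+C_\delta\Psi(v).$$
To see this, note that $\Phi/\Psi$ extends continuously to $[-\infty,\infty]$, and that $\Psi(\theta u)/\Psi(u)\to1$ uniformly as $\theta\to1$. This handles $|v|\le\delta'|u|$ for small $\delta'$. Otherwise $\Phi(u+v)$ and $\Phi(u)$ are both at most $C_\delta\Psi(v)$.

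Integrate this inequality with $u=\lambda_n$ and $u+v=d\Sigma_n/dP^n$. Since $D_n=\int\Phi(d\Sigma_n/dP^n)\,dP^n$, part (a) follows.

**(b)** Let $\xi_0,\xi_1,\dots$ be i.i.d. positive strictly $\alpha$-stable variables. Put $T_k=2^{k^2}$ and $s_k=e^{-T_k}$. Let $G$ be the law of
$$Y=\xi_0\,(0,1)+\sum_{j\ge1}s_j^{1/\alpha}\xi_j\,(1,4^{-j}).$$
This law is nondegenerate and strictly stable. In the positive quadrant define
$$A_k=\{x_2<4^{1-k}x_1\},\qquad C_k=\{T_k<x_1<3T_k,\ x_2<2\cdot4^{-k}x_1\}.$$

If $Y\in A_k$, then $\xi_0<\sum_{j\ge k}s_j^{1/\alpha}\xi_j$. The right side has the law of $(\sum_{j\ge k}s_j)^{1/\alpha}\xi_1$, and $\mathbb E\xi_0^{-\alpha}<\infty$. So $G(A_k)\le Cs_k$.

For large $k$, we have $Y\in C_k$ whenever $T_k<s_k^{1/\alpha}\xi_k<2T_k$ and the sum of the other terms lies in a fixed ball. So $G(C_k)\ge cs_kT_k^{-\alpha}$. Consequently, for $k\ge k_0$,
$$\log\frac1{G(A_k)}\ge \frac{T_k}2,\qquad\log\frac1{G(C_k)}\le2T_k.$$

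Let $\delta_k=2^{-k}/T_k$ and $\delta=\sum_{k\ge k_0}\delta_k\le1/2$. Let $C_0$ be a ball with $G(C_0)\ge1/2$. Define the probability law
$$F=G-\delta\,G(\cdot\mid C_0)+\sum_{k\ge k_0}\delta_k\,G(\cdot\mid C_k).$$
By convexity, $D(F\|G)\le\log2+2\sum\delta_kT_k<\infty$. The measure $F-G$ has mass zero and a finite first absolute moment, so $\|(F-G)\Gamma_h\|=O(1/h)$. By Theorem 3 with $r=1$, (1) holds with $P_n=G$, $a_n=0$ and $b_n=n^{1/\alpha}$.

Take $n=4^k$. The sum $S_n$ lies in $A_k$ if one summand lies in $C_k$ and the others have a sum of norm at most $4^{-k}T_k$. These $n$ events are disjoint, because all summands lie in the quadrant. The condition on the other summands fails with probability at most
$$nF(|x|>16^{-k}T_k)\le C4^k(16^k/T_k)^\alpha\to0.$$
Since $A_k$ is a cone, $\mu_n(A_k)\ge n\delta_k/2$ for large $k$. Thus
$$D_n\ge\mu_n(A_k)\log\frac1{G(A_k)}-\log2\ge2^{k-2}-\log2.\qquad∎$$

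## 7. Exact constants

Suppose that $F$ is spread out, $\rho_n$ is a rate, and $\eta_n/\rho_n\to\eta$ in every $B_R$. By (5), $\chi_jZ_1/\rho_n$ converges in norm for each $j$. By (9) and (11), $\limsup_n\|(1-\chi_j)Z_1\|/\rho_n\to0$ as $j\to\infty$. Hence
$$(\mu_n-G)/\rho_n\ \text{ converges in total variation to the measure with transform }\eta\hat G.\tag{18}$$

**The Pareto law.** Let $\alpha<2$, and let $X_1$ be rotation invariant with $\mathbb P(|X_1|>x)=x^{-\alpha}$ for $x\ge1$. With $\theta$ uniform on the sphere, put
$$c_0=\alpha\int_0^\infty\frac{1-\mathbb E\cos(x\theta_1)}{x^{1+\alpha}}\,dx,\qquad c_1=\frac{\alpha\,c_0^{-2/\alpha}}{2d(2-\alpha)},\qquad\beta=\min\Big(1,\frac2\alpha-1\Big).$$
Take $\psi(t)=|t|^\alpha$, $b_n=(c_0n)^{1/\alpha}$ and $a_n=0$. Then
$$\hat F(t)=1-c_0|t|^\alpha+\frac{\alpha|t|^2}{2d(2-\alpha)}+Q(t),$$
where $Q$ is entire and vanishes to fourth order at $0$. Expanding the logarithm in $B_R$ gives
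$$n^\beta\eta_n\to\eta:=c_1|t|^2\,\mathbf 1_{\alpha\ge1}-\tfrac12|t|^{2\alpha}\,\mathbf 1_{\alpha\le1}.$$
Let $v$ be the function with transform $\eta\hat G$. We claim that
$$n^\beta\|\mu_n-G\|\to\int|v|,\qquad n^{2\beta}D(\mu_n\|G)\to\frac12\int\frac{v^2}{g}.\tag{19}$$

The first limit is (18). For the second, let $g_s$ be the density with transform $e^{-s\psi}$, and let $\Pi$ be the Lévy measure of $G$. The law of $X_1/b_n$ is $n^{-1}\Pi$ restricted to $\{|y|\ge1/b_n\}$. So, with $s=1-1/n$, the density of $L_n$ after rescaling by $b_n$ is
$$\partial_sg_s-n(g_1-g_s)-\mathrm{p.v.}\!\int_{|y|<1/b_n}\big(g_s(\cdot-y)-g_s\big)\,\Pi(dy).$$
We use the standard estimates $g\asymp(1+|x|)^{-d-\alpha}$ and $|D^kg|\le C(1+|x|)^{-k}g$ for $k\le2$. The derivative bounds follow from the relation between the densities in dimensions $d$ and $d+2$; see [BJ]. By scaling and Taylor's formula, the displayed density is at most $Cn^{-\beta}g$ in absolute value.

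Thus, after rescaling, $n^\beta\lambda_n$ is bounded. By Theorem 2 and (18), it converges to $v/g$ in $L^1(G)$. Since $dF/dP$ is bounded and $\Phi(u)\sim u^2/2$ at $0$, Theorem 6(a) gives the second limit in (19).

For $d=\alpha=1$ we have $c_1=2/\pi^2$ and $v=(\frac12-\frac2{\pi^2})g''$, where $g$ is the Cauchy density. Also $\int|g''|=3\sqrt3/(2\pi)$ and $\int(g'')^2/g=1$. The order $n^{-1}$ found in [LXY] therefore sharpens to
$$\|\mu_n-G\|\sim\frac{3\sqrt3}{4\pi}\Big(1-\frac4{\pi^2}\Big)\frac1n,\qquad D(\mu_n\|G)\sim\frac18\Big(1-\frac4{\pi^2}\Big)^2\frac1{n^2}.$$

**A law outside the domain of normal attraction.** Let $d=1$ and $\alpha<2$. Let $X_1$ be symmetric with $\mathbb P(|X_1|>x)=x^{-\alpha}\log x$ for large $x$. For a constant $c_2$, the function $1-\hat F(t)$ equals $|t|^\alpha(c_0\log(1/|t|)+c_2)$ plus an even entire function vanishing at $0$.

Choose $b_n\to\infty$ with $b_n^\alpha=n(c_0\log b_n+c_2)$. Then $(\log n)\,\eta_n\to\alpha|t|^\alpha\log|t|$ in every $B_R$. By (18), $(\log n)\|\mu_n-G\|$ converges to the $L^1$ norm of the function with transform $\alpha|t|^\alpha\log|t|\,e^{-|t|^\alpha}$.

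## References

[BC] V. Bally, L. Caramellino, *Asymptotic development for the CLT in total variation distance*, Bernoulli 22 (2016).

[Be] H. Bergström, *On distribution functions with a limiting stable distribution function*, Ark. Mat. 2 (1952).

[BCG] S. Bobkov, G. Chistyakov, F. Götze, *Convergence to stable laws in relative entropy*, arXiv:1104.4360.

[BJ] K. Bogdan, T. Jakubowski, *Estimates of heat kernel of fractional Laplacian perturbed by gradient operators*, Comm. Math. Phys. 271 (2007).

[BG] C. Börgers, C. Greengard, *Slow convergence in generalized central limit theorems*, arXiv:1711.03456.

[C] G. Christoph, *Über notwendige und hinreichende Bedingungen für Konvergenzgeschwindigkeitsaussagen im Falle einer stabilen Grenzverteilung*, Z. Wahrsch. Verw. Gebiete 54 (1980).

[CW] G. Christoph, W. Wolf, *Convergence Theorems with a Stable Limit Law*, Akademie Verlag, 1992.

[dHP] L. de Haan, L. Peng, *Exact rates of convergence to a stable law*, J. London Math. Soc. 59 (1999).

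[E] V. A. Egorov, *On the rate of convergence to the stable law*, Theory Probab. Appl. 25 (1980).

[H1] P. Hall, *Two-sided bounds on the rate of convergence to a stable law*, Z. Wahrsch. Verw. Gebiete 57 (1981).

[H2] P. Hall, *Rates of Convergence in the Central Limit Theorem*, Pitman, 1982.

[He] C. C. Heyde, *On the influence of moments on the rate of convergence to the normal distribution*, Z. Wahrsch. Verw. Gebiete 8 (1967).

[I] I. A. Ibragimov, *On the accuracy of Gaussian approximation to the distribution functions of sums of independent random variables*, Theory Probab. Appl. 11 (1966).

[IL] I. A. Ibragimov, Yu. V. Linnik, *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff, 1971.

[LXY] X. Li, L. Xu, H. Yang, *Stable central limit theorem in total variation distance*, arXiv:2312.04001.

[RY] S. T. Rachev, J. E. Yukich, *Rates for the CLT via new ideal metrics*, Ann. Probab. 17 (1989).

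[S] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

[Z] V. M. Zolotarev, *Modern Theory of Summation of Random Variables*, VSP, 1997.
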